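\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\head}[1]{\par\vspace{12pt}\noindent{\bf #1}.}
\newcommand{\gap}{\par\vspace{12pt}}

\title{Non-Smooth Disaggregation of Market Demand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Sonnenschein's question of whether market demand has any local structure besides homogeneity and Walras' law. Chiappori and Ekeland showed that it has none within the class of real analytic functions. We show that the answer is reversed for continuously differentiable functions. With three or more goods, a generic $C^1$ function that satisfies both conditions is not the market demand of finitely many utility maximizers on any open set, whatever their number and income shares. The same holds in $C^{1,\beta}$ for every $\beta<1/2$. The obstruction disappears in infinite populations: for every $\beta>0$, a positive $C^{1,\beta}$ function that satisfies both conditions is locally the market demand of countably many smooth consumers. The order of smoothness in this result is sharp, because there is a function that is H\"older continuous with every exponent below one and is nowhere the market demand of any population.
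\end{abstract}

\section{Introduction}
Utility maximization places strong restrictions on individual demand, and a basic question is how many of them survive aggregation. For excess demand, the answer is known. Debreu (1974) showed that every continuous homogeneous function satisfying Walras' law is, away from zero prices, the excess demand of finitely many consumers.

Sonnenschein (1973) raised the corresponding question for market demand, where the distribution of income does not depend on prices. Because consumption is nonnegative, there are global restrictions, and so the question is a local one (Shafer and Sonnenschein, 1982). Does a positive homogeneous function satisfying Walras' law coincide, near a given point, with the market demand of some economy? Chiappori and Ekeland (1999) proved that it does if it is real analytic. Their proof uses the Cartan--K\"ahler theorem, which says nothing about the continuous or continuously differentiable functions in terms of which demand theory is usually stated. Our purpose is to settle the question for these two classes.

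Our starting point is the non-smooth integrability theory of Hosoya (2022). Its key idea is to describe a consumer by the concave solutions to Shephard's equation instead of by the derivatives of demand. Concavity survives limit operations, and exceptional sets can be avoided by perturbing income. Hosoya applied this idea to one consumer. We apply it to sums of consumers, in two directions.

We first note what averaging over income reveals (Proposition 1). The weak axiom makes the income average of any market demand one-sided Lipschitz. This already gives a negative answer for continuous functions, even with a continuum of consumers (Example 1). Moreover, if there are finitely many Lipschitz consumers, then the income average of the asymmetric part of the price effect is one derivative smoother than one would expect.

The second observation does not settle the problem, because irregular individual demands may have a regular sum. Our main result removes this possibility. If finitely many continuous demand functions have a Lipschitz sum, then the asymmetric part of its price effect has, in an averaged sense, any H\"older exponent below $1/2$ (Theorem 1). Most $C^1$ functions lack this property on every open set, and so the answer to Sonnenschein's question is negative for them (Corollary 1). A counterexample can be written down as a small perturbation of a Cobb--Douglas demand (Example 2).

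We then show that finiteness is the cause. With countably many consumers, every positive $C^{1,\beta}$ function is locally a market demand (Theorem 2). By Example 1, the critical order of smoothness for infinite populations is therefore exactly one. In addition, there is a market demand whose restriction to any open set shows that it does not come from finitely many types of consumers (Corollary 2).

Section 2 gives the definitions. Section 3 treats income averages, and Section 4 states the main results. Section 5 discusses earlier work and what remains open, and Section 6 concludes. The proofs are collected in Section 7.

\section{Notation and Definitions}
There are $n\ge 2$ goods, and $d=n-1$. The consumption set is $\R^n_+$. We use homogeneity to normalize prices as $(y,1)$, and write $t$ for income. A budget is thus a point $z=(y,t)$ of $Z=\R^d_{++}\times\R_{++}$. We write $e_k$ for the $k$-th unit vector, $\partial_k$ for $\partial/\partial y_k$, $\partial_e$ for $\sum_ke_{(k)}\partial_k$ when $e=(e_{(1)},\dots,e_{(d)})$, and $B(z,r)$ for an open ball.

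Let $U\subset Z$ be open and nonempty. A {\bf candidate} on $U$ is a continuous function $A:U\to\R^d$, interpreted as the demand for the first $d$ goods. Walras' law determines the whole bundle
\[\hat A(y,t)=(A(y,t),\,t-y\cdot A(y,t)).\]
Hence, candidates are the same as continuous homogeneous functions that satisfy Walras' law. We call $A$ {\bf positive} if $\hat A\gg0$.

A candidate $a$ is a {\bf consumer} on $U$ if there is a weak order $\succsim$ on $\R^n_+$ such that, for every $(y,t)\in U$, $\hat a(y,t)$ is the unique best element of $\{x\in\R^n_+\mid (y,1)\cdot x\le t\}$. A {\bf smooth consumer} is a positive $C^\infty$ consumer on all of $Z$.

A candidate $A$ is a {\bf finite market demand} on $U$ if
\begin{equation}\label{sum}
A=\sum_{i=1}^N\theta_ia^i\ \mbox{ on }U,\qquad \theta_i>0,\qquad \sum_i\theta_i=1,
\end{equation}
for some consumers $a^1,\dots,a^N$ on $U$. It is a {\bf countable market demand} if we also allow $N=\infty$. It is a {\bf market demand} if $A=\int a^i\,\pi(di)$ for a probability measure $\pi$ and a jointly measurable family of consumers.

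These definitions agree with the usual ones. If a household with demand $f$ receives the share $\theta$ of total income, then $f(y,\theta t)=\theta a(y,t)$, where $a$ is the consumer obtained by rescaling the household's preference by $1/\theta$. The formulation with fixed incomes of total $M$ and unnormalized prices $p$ is obtained by setting $z=(p_1,\dots,p_d,M)/p_n$.\footnote{Continuity of $a^i$ is automatic for continuous, locally nonsatiated preferences. If a finite sum of demand sets is a singleton, then so is each summand, and Berge's theorem applies. We assume neither convexity of preferences nor differentiability of demand.}

The {\bf share function} of $A$ is
\[w_k(x,\tau)=e^{x_k-\tau}A_k(e^{x_1},\dots,e^{x_d},e^\tau),\qquad k=1,\dots,d.\]
The correspondence between $A$ and $w$ is linear, and $A$ is positive if and only if $w$ takes values in $\Delta=\{\gamma\in\R^d_{++}\mid\sum_k\gamma_k<1\}$. Constant share functions correspond to Cobb--Douglas demands. Let $A^0_k=t/(ny_k)$ be the one with equal shares.

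For $0<\beta<1$, $C^{1,\beta}_b$ is the Banach space of functions $w:\R^n\to\R^d$ with finite norm $\|w\|_{1,\beta}=\|w\|_\infty+\|Dw\|_\infty+[Dw]_\beta$, where $[\cdot]_\beta$ is the H\"older seminorm. For $\beta=0$, we take $C^1$ functions and drop the last term. The norm $\|\cdot\|_{C^m}$ is the largest supremum norm of the derivatives of order at most $m$.

Finally, suppose that $n\ge3$. Let $Q\subset\R^d$ be the counterclockwise boundary of the square $\{\xi_1e_1+\xi_2e_2\mid 0\le\xi_1,\xi_2\le1\}$, and define
\begin{align*}
\Gamma_rA(y,t)&=\frac1r\oint_QA(y+r\xi,t)\cdot d\xi,\\
\Theta_rA(y,t)&=\frac1{\sqrt r}\int_t^{t+\sqrt r}(\Gamma_{2r}A-\Gamma_rA)(y,\tau)\,d\tau.
\end{align*}
If $A$ is Lipschitz, then $\Gamma_rA$ is the mean of the {\bf asymmetry} $\partial_1A_2-\partial_2A_1$ over a square of side $r$. Thus, $\Theta_rA$ measures how the asymmetry varies at scale $r$, after a local average over income. We call $r$ {\bf dyadic} if $r=2^{-m}$ for some $m\in\mathbb{N}$.

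\section{Preliminary Result: Averaging over Income}
\head{Proposition 1} Let $Y\times I$ be an open box whose closure is a compact subset of $U$, and let $\phi\in C_c^\infty(I)$ be nonnegative.
\begin{enumerate}
\item If $A$ is a market demand on $U$, then $\bar A(y)=\int\phi(t)A(y,t)\,dt$ satisfies, for some constant $C$ and all $y,y'\in Y$,
\[(\bar A(y)-\bar A(y'))\cdot(y-y')\le C|y-y'|^2.\]
\item If $n\ge3$ and (\ref{sum}) holds with finitely many locally Lipschitz consumers, then $\int\phi(t)(\partial_1A_2-\partial_2A_1)(y,t)\,dt$ agrees almost everywhere on $Y$ with a Lipschitz function.
\end{enumerate}

The first claim is a local form of the argument of Hildenbrand (1983). It has the following consequence.

\head{Example 1} Let $T(s)=\sum_{k\ge0}2^{-k}\operatorname{dist}(2^ks,\mathbb{Z})$ be Takagi's function. It takes values in $[0,1]$, is H\"older continuous with every exponent below one, and has a finite derivative nowhere. The candidate
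\[A(y,t)=A^0(y,t)+\frac{t\,T(y_1)}{2ny_1}\,e_1\]
is positive and is locally H\"older continuous with every exponent below one. Suppose that it is a market demand on some open set. By Proposition 1, $(2+T(y_1))/y_1-Cy_1$ is nonincreasing on some interval for some $C$. Hence, $T$ is differentiable almost everywhere on this interval, which is false. Therefore, $A$ is not a market demand on any open set.

\gap
The first claim holds for every Lipschitz candidate, and so it cannot exclude a $C^1$ function. The second claim can, but only under an assumption on the unobserved consumers. In the next section, we dispense with this assumption.

\section{Main Results: Finite and Infinite Populations}
\head{Theorem 1} Suppose that $n\ge3$, and that $A$ is a locally Lipschitz finite market demand on $U$. Then, there is a dense open subset $U^*$ of $U$ such that, for almost every $z\in U^*$ and every $\alpha<1/2$,
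\[r^{-\alpha}\,\Theta_rA(z)\to0\quad\mbox{as }r\to0\mbox{ through dyadic values}.\]

\gap
The Lipschitz property alone only implies that $\Theta_rA$ is bounded, and continuous differentiability only implies that it tends to zero. The rate is a consequence of utility maximization. It does not depend on the number of consumers or on their incomes. The next example violates it everywhere.

\head{Example 2} Let $n\ge3$, $0<\beta<1$ and $r_k=2^{-k^2}$. Define
\[g(s)=\sum_{k\ge1}r_k^{1+\beta}\cos(\pi s/r_k),\qquad G(s)=e^{-s}g(s),\qquad P^\beta(y,t)=\frac{t\,G(y_1)}{y_2}\,e_2.\]
We have that $|g'(s)-g'(s')|\le\pi\sum_kr_k^\beta\min\{2,\pi|s-s'|/r_k\}\le C|s-s'|^\beta$. Because of the factor $e^{-s}$, the share function $G(e^{x_1})e_2$ of $P^\beta$ belongs to $C^{1,\beta}_b$. In particular, $A^0+\varepsilon P^\beta$ is positive for small $\varepsilon$. It is a Cobb--Douglas demand in which a small part of expenditure moves between goods $2$ and $n$ as $p_1/p_n$ changes.

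Consider the second difference $g(s+2r_k)-2g(s+r_k)+g(s)$. The terms of $g$ with index $j>k$ contribute nothing, because $r_k/r_j$ is an even integer. The $k$-th term contributes $4r_k^{1+\beta}\cos(\pi s/r_k)$. The remaining terms contribute at most $\pi^2r_k^2\sum_{j<k}r_j^{\beta-1}=o(r_k^{1+\beta})$ in absolute value. Because $g$ is Lipschitz, the second difference of $G$ is $e^{-s}$ times that of $g$, up to $O(r_k^2)$. Moreover,
\[\Gamma_rP^\beta(y,t)=\frac t{y_2}\cdot\frac{G(y_1+r)-G(y_1)}r+O(r).\]
Therefore, uniformly on compact subsets of $Z$,
\begin{equation}\label{ex}
\Theta_{r_k}P^\beta(y,t)=\frac{2te^{-y_1}}{y_2}\,r_k^\beta\cos(\pi y_1/r_k)+o(r_k^\beta).
\end{equation}

\head{Corollary 1} Suppose that $n\ge3$.
\begin{enumerate}
\item If $0<\beta<1/2$ and $\varepsilon\ne0$, then $A^0+\varepsilon P^\beta$ is not a finite market demand on any open set.
\item Let $0\le\beta<1/2$. The set of $w\in C^{1,\beta}_b$ whose candidate is a finite market demand on some open set is meager in $C^{1,\beta}_b$.
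\end{enumerate}

The functions whose range has its closure in $\Delta$ form a nonempty open subset of $C^{1,\beta}_b$. Thus, the second claim says that, among positive $C^1$ candidates, the conclusion of the Chiappori--Ekeland theorem typically fails at every point. For infinite populations, we obtain the opposite result.

\head{Theorem 2} Suppose that $n\ge2$ and $0<\beta<1$.
\begin{enumerate}
\item For every $\gamma\in\Delta$, there is $\delta>0$ such that every candidate on $Z$ whose share function satisfies $\|w-\gamma\|_{1,\beta}\le\delta$ is a countable market demand of smooth consumers on all of $Z$.
\item If a candidate is positive and of class $C^{1,\beta}$ near $z_0$, then it is a countable market demand of smooth consumers on a neighborhood of $z_0$.
\end{enumerate}

The first claims of Corollary 1 and Theorem 2 immediately give the following result.

\head{Corollary 2} Suppose that $n\ge3$ and $0<\beta<1/2$. For all sufficiently small $\varepsilon\ne0$, $A^0+\varepsilon P^\beta$ is a countable market demand of smooth consumers on $Z$, but is not a finite market demand on any open set.

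\section{Discussion}
\subsection{Comparison with Related Literature}
Earlier work on market demand is of three kinds. Sonnenschein (1973), Diewert (1977) and Mantel (1977) matched the value and the Jacobian of a candidate at one point. Andreu (1982) considered finite sets of prices. Chiappori and Ekeland (1999) obtained an exact decomposition on a neighborhood, for analytic candidates and with $n$ consumers, and Ekeland and Djitt\'e (2006) studied the case of fewer consumers than goods. The restrictions on Jacobians found in this literature disappear once there are $n$ consumers. The restriction in Theorem 1 holds for every finite number of consumers, and it cannot be detected from the Jacobian at one point. Theorem 2 lowers the smoothness needed for an exact local decomposition from analyticity to $C^{1,\beta}$. It uses infinitely many consumers, and Corollary 1 shows that this is unavoidable when $n\ge3$ and $\beta<1/2$.

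There is no conflict with Debreu (1974). In an exchange economy, income is a function of prices, and so each consumer is observed only on a hypersurface of $Z$. Our restrictions come from varying income while prices are fixed.

Maes and Malhotra (2024) showed that Slutsky symmetry cannot be tested from the first two moments of demand, and Kono (2025) showed that it cannot be tested through the average Slutsky matrix. These papers allow unrestricted heterogeneity. Theorem 1 shows that, with finitely many types, rationality restricts the asymmetry of the first moment alone. We do not claim that this gives a test with finite data. Sandomirskiy and Ushchev (2024) described aggregate demand for homothetic consumers, whereas we leave income effects unrestricted.

Several of our tools are borrowed. The use of concave solutions to Shephard's equation as objects that survive limits, and the criterion in Fact 1, come from Hosoya (2022). The level set argument in Lemma 2 is the kinetic formulation of Lions et al.\ (1994). Steps 2--4 of the proof of Theorem 1 follow the blow-up method of elliptic regularity theory (Giaquinta, 1983), and the elimination of summands in Step 2 is the classical method for Abel's functional equations. The proof of Theorem 2 produces a prescribed function from the quadratic effect of oscillations, as in Nash (1954). Its last step is a version of the pointwise matching of Diewert and Mantel.

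\subsection{Several Open Problems}
First, we do not know whether the exponent $1/2$ in Theorem 1 is optimal. We have not determined the critical smoothness for finite populations, and our negative result makes no claim about candidates of class $C^{1,1/2}$ or smoother.

Second, the critical order for infinite populations is one, but the borderline case is not covered. We do not know whether every positive Lipschitz candidate, or every positive $C^1$ candidate, is locally the market demand of an infinite population.

\section{Conclusion}
We showed that the Sonnenschein--Mantel--Debreu theorem has no local analogue for market demand among continuous functions, nor, with three or more goods, among continuously differentiable functions. In the first class, the failure occurs for all populations and is due to the weak axiom. In the second class, it occurs for all finite populations and is generic. With countably many consumers, any H\"older regularity of the first derivatives restores the local decomposition.

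\section{Proofs}
\subsection{Basic Facts on Shephard's Equation}
We use two published results.

\head{Fact 1} (Hosoya, 2022, Corollary 1.) Let $f:\R^n_{++}\times\R_{++}\to\R^n_+$ be locally Lipschitz, with $p\cdot f(p,m)=m$. Then, $f$ is the demand function of a weak order if and only if, for every $(p,m)$, the problem $\nabla E(q)=f(q,E(q))$, $E(p)=m$, has a unique concave solution on $\R^n_{++}$.

\head{Fact 2} (Rockafellar, 1970, Theorem 25.7.) If differentiable concave functions on an open convex set converge pointwise to a differentiable function, then their gradients converge uniformly on compact subsets.

\gap
The next lemma is Shephard's lemma. We include the proof because our consumers are only given on $U$.

\head{Lemma 1} Let $a$ be a consumer on $U$, and let $z=(y,t)\in U$. There is a concave function $h:\R^d_{++}\to\R$ such that $h(y)=t$ and
\[\nabla h(y')=a(y',h(y'))\quad\mbox{whenever }(y',h(y'))\in U.\]
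We call $h$ the {\bf leaf} of $a$ through $z$.

\head{Proof} Let $x=\hat a(z)$ and $h(y')=\inf\{(y',1)\cdot x'\mid x'\succsim x\}$. This function is finite and concave, and hence continuous. If $x'\succsim x$ is affordable at $z$, then $x'=x$. Thus, $h(y)=t$.

Suppose that $(y',h(y'))\in U$. For small $\varepsilon>0$, some $x'\succsim x$ is affordable at $(y',h(y')+\varepsilon)$, and so $\hat a(y',h(y')+\varepsilon)\succsim x$. Hence, $h(y'')\le(y'',1)\cdot\hat a(y',h(y')+\varepsilon)$ for all $y''$. Letting $\varepsilon\to0$, we find that $a(y',h(y'))$ is a supergradient of $h$ at $y'$. This supergradient is continuous in $y'$ on an open set, and is therefore the gradient. $\blacksquare$

\head{Lemma 2} Let $a$ be a consumer on $U$. For every unit vector $e\in\R^d$, the distribution
\[\nu_e=-\partial_e(a\cdot e)-\tfrac12\partial_t(a\cdot e)^2\]
is a nonnegative Radon measure on $U$. Moreover, $\nu_e\le\sum_{k=1}^d\nu_{e_k}$.

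\head{Proof} Let $v=a\cdot e$, $c\in\R$ and $\rho>0$. Suppose that $z$ and $z'=z+\rho(e,c)$ belong to $U$. If $v(z)\le c$, then $\hat a(z)$ is affordable at $z'$. If $v(z')>c$, then $\hat a(z')$ costs strictly less than the income at $z$. If both inequalities held, then the two bundles would be different and each would be strictly preferred to the other. Hence, the indicator of $\{v>c\}$ is nonincreasing in the direction $(e,c)$. For nonnegative $\Phi\in C_c^\infty(U)$, this gives
\[\int_{\{v>c\}}(\partial_e\Phi+c\,\partial_t\Phi)\,dz\ge0.\]
Integrate over $c\in[-M,M]$, where $M$ bounds $|v|$ on the support of $\Phi$. We obtain $\int(v\,\partial_e\Phi+\frac12v^2\partial_t\Phi)\,dz\ge0$, which is the first claim. Because $\nu_e$ is a quadratic form in $e$, its sum over an orthonormal basis does not depend on the basis. The second claim follows by completing $e$ to such a basis. $\blacksquare$

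\subsection{Proof of Proposition 1}
Every consumer satisfies $0\le a_k\le t/y_k$. By Lemma 2,
\[\partial_e\int\phi\,(a\cdot e)\,dt\le\frac12\int\phi'\,(a\cdot e)^2\,dt\le C\]
in the sense of distributions on $Y$, where $C$ is independent of $a$ and $e$. By continuity, the inequality in the first claim holds for each consumer. It remains to integrate it with respect to $\pi$.

Next, let $a$ be a locally Lipschitz consumer. If $a$ is differentiable at $z$, then the gradient of the leaf through $z$ is differentiable there, and so its derivative is symmetric. Hence, by Rademacher's theorem,
\[\partial_1a_2-\partial_2a_1=a_2\,\partial_ta_1-a_1\,\partial_ta_2\quad\mbox{almost everywhere}.\]
For $y,y'\in Y$, write $a=a(y,\cdot)$ and $\tilde a=a(y',\cdot)$. Integration by parts gives
\[\int\phi\,(\tilde a_1\partial_t\tilde a_2-a_1\partial_ta_2)\,dt=\int\phi\,(\tilde a_1-a_1)\,\partial_t\tilde a_2\,dt-\int\partial_t(\phi a_1)(\tilde a_2-a_2)\,dt,\]
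which is $O(|y-y'|)$. The other term is treated in the same way. Summing over consumers proves the second claim. $\blacksquare$

\subsection{Proof of Theorem 1}
The proof has six steps. Steps 1--4 show that each consumer in (\ref{sum}) is almost Lipschitz on average. Steps 5 and 6 use the fact that a leaf returns to its initial height along a closed path of prices.

\head{Step 1} We may assume that the consumers demand different bundles.

\head{Proof of Step 1} Each set $\{z\in U\mid a^i(z)=a^j(z)\}$ is closed in $U$, and so its boundary in $U$ is closed and nowhere dense. Let $U^*$ be the complement in $U$ of these finitely many boundaries. Then, $U^*$ is open and dense. Near any $z_0\in U^*$, two consumers are either identical or nowhere equal. We merge identical consumers and add their weights. After this, the vectors $b^i=a^i(z_0)$ are pairwise distinct. $\blacksquare$

\gap
Because $U^*$ has a countable base, it suffices to prove the following: for each $z_0\in U^*$ and $\alpha\in(0,1/2)$, we have $\Theta_rA(z)=O(r^\alpha)$ along dyadic $r$ for almost every $z$ in some neighborhood of $z_0$. We fix $z_0$ and work in a closed ball around it on which Step 1 applies, $A$ is Lipschitz, and $|a^i|\le M$ for all $i$, where $M\ge1$. Let $\nu^i_e$ be the measure of Lemma 2 for $a^i$, and define
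\[\mu=\sum_{i=1}^N\sum_{k=1}^d\nu^i_{e_k},\qquad\omega(z,r)=\max_i\max_{|z'-z|\le r}|a^i(z')-a^i(z)|.\]
We call a unit vector $e$ {\bf separating} if the numbers $b^i\cdot e$ are pairwise distinct. Separating vectors span $\R^d$.

In Steps 2 and 3, we consider sequences $z_k\to z_0$ and $\rho_k\downarrow0$ such that $\varepsilon_k=\omega(z_k,\rho_k)>0$ and
\begin{equation}\label{flat}
\frac{\rho_k+\rho_k^{-d}\mu(B(z_k,\rho_k))}{\varepsilon_k}\to0.
\end{equation}
By continuity, $\varepsilon_k\to0$. On the open unit ball $B_1\subset\R^{d+1}$, with coordinates $\zeta=(\eta,\tau)$, define
\[u^i_k(\zeta)=\frac{a^i(z_k+\rho_k\zeta)-a^i(z_k)}{\varepsilon_k}.\]
Then, $|u^i_k|\le1$ and $u^i_k(0)=0$. Passing to a subsequence, we can assume that $u^i_k\to u^i$ weakly$^*$ in $L^\infty(B_1)$ for every $i$. In these two steps, $\partial_e$ and $\partial_l$ act on $\eta$.

\head{Step 2} Each $u^i$ is a polynomial of degree at most $N-1$, and $|u^i|\le1$ on $B_1$.

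\head{Proof of Step 2} Because $A$ is Lipschitz, (\ref{flat}) implies that
\begin{equation}\label{cancel}
\sum_j\theta_ju^j_k\to0\quad\mbox{uniformly on }B_1.
\end{equation}
Fix $j$ and a unit vector $e$. Let $v_k=u^j_k\cdot e$ and $c_k=a^j(z_k)\cdot e$, and define the continuous vector field
\[F_k=\left(v_ke,\ c_kv_k+\tfrac12\varepsilon_kv_k^2\right).\]
By Lemma 2 and a change of variables, $-\operatorname{div}F_k$ is a nonnegative measure on $B_1$ of total mass at most $\varepsilon_k^{-1}\rho_k^{-d}\mu(B(z_k,\rho_k))$. This mass tends to zero. Moreover, $F_k$ converges weakly$^*$ to $F=(u^j\cdot e)(e,\,b^j\cdot e)$. Hence, in the sense of distributions,
\begin{equation}\label{lin}
\sum_j\theta_ju^j=0,\qquad X_j(u^j\cdot e)=0,\qquad\mbox{where }X_j=\partial_e+(b^j\cdot e)\partial_\tau.
\end{equation}

Fix $i$ and a separating $e$. Take the inner product of the first equation with $e$, and apply $\prod_{j\ne i}X_j$. All terms except the $i$-th vanish. Because $X_j=X_i+((b^j-b^i)\cdot e)\partial_\tau$ and $X_i(u^i\cdot e)=0$, we obtain $\partial_\tau^{N-1}(u^i\cdot e)=0$. Therefore, $\partial_\tau^{N-1}u^i=0$.

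Next, let $Y_l=\partial_l+b^i_l\partial_\tau$, and write $u^i_{(l)}$ for the components of $u^i$. The second equation in (\ref{lin}) holds for all $e$, and so $Y_lu^i_{(m)}+Y_mu^i_{(l)}=0$ for all $l,m$. Using this identity three times, we have that
\[Y_qY_lu^i_{(m)}=-Y_qY_mu^i_{(l)}=Y_lY_mu^i_{(q)}=-Y_qY_lu^i_{(m)}.\]
Thus, $Y_qY_lu^i=0$. A product of $N$ operators chosen from $Y_1,\dots,Y_d,\partial_\tau$ contains either two of the $Y_l$ or $N-1$ factors $\partial_\tau$. Hence, all derivatives of $u^i$ of order $N$ vanish. The bound $|u^i|\le1$ is preserved by weak$^*$ limits. $\blacksquare$

\head{Step 3} Fix $i$, and suppose that $\zeta_k\to\zeta_*=(\eta_*,\tau_*)\in B_1$. Then, $u^i_k(\zeta_k)\to u^i(\zeta_*)$ along a subsequence.

\head{Proof of Step 3} Write $z_k=(y^k,t^k)$. Let $h_k$ be the leaf of $a^i$ through $z_k+\rho_k\zeta_k$, and define $\ell_k(\eta)=(h_k(y^k+\rho_k\eta)-t^k)/\rho_k$. This function is concave, and its graph contains $\zeta_k$. As long as the graph lies in $B_1$,
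\begin{equation}\label{leaf}
\nabla\ell_k(\eta)=a^i(z_k)+\varepsilon_ku^i_k(\eta,\ell_k(\eta)),
\end{equation}
and in particular $|\nabla\ell_k|\le M$. Hence, there is an open ball $V$ centered at $\eta_*$ over which, for large $k$, all of these graphs lie in a fixed compact subset of $B_1$. By (\ref{leaf}), $\ell_k$ converges in $C^1(V)$ to $\ell(\eta)=\tau_*+b^i\cdot(\eta-\eta_*)$.

We claim that, for each $j\ne i$,
\begin{equation}\label{trace}
u^j_k(\eta,\ell_k(\eta))\to u^j(\eta,\ell(\eta))\quad\mbox{weakly$^*$ in }L^\infty(V).
\end{equation}
Choose a separating $e$, and let $v_k,F_k,F$ be as in Step 2. Given $\phi\in C_c^\infty(V)$, choose $\Phi\in C_c^\infty(B_1\cap(V\times\R))$ with $\Phi(\eta,\ell(\eta))=\phi(\eta)$. Let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. We test $\operatorname{div}F_k$ with the $C^1$ function $\Phi(\zeta)\chi((\tau-\ell_k(\eta))/\iota)$, and let $\iota\downarrow0$. Because $F_k$ is continuous and the mass of $\operatorname{div}F_k$ tends to zero, we obtain
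\[\int_{\{\tau>\ell_k(\eta)\}}F_k\cdot\nabla\Phi\,d\zeta+\int_V(\Phi F_k)(\eta,\ell_k(\eta))\cdot(-\nabla\ell_k(\eta),1)\,d\eta\to0.\]
The first integral converges to $\int_{\{\tau>\ell(\eta)\}}F\cdot\nabla\Phi\,d\zeta$. Because $F$ is a polynomial field with zero divergence, this limit equals
\[-((b^j-b^i)\cdot e)\int_V\phi(\eta)\,u^j(\eta,\ell(\eta))\cdot e\,d\eta.\]
The second integral equals
\[((b^j-b^i)\cdot e)\int_V\phi(\eta)\,v_k(\eta,\ell_k(\eta))\,d\eta+o(1).\]
The common factor is not zero, and separating vectors span $\R^d$. Because the functions involved are uniformly bounded, this proves (\ref{trace}).

By (\ref{cancel}) and (\ref{lin}), the convergence (\ref{trace}) also holds for $j=i$. Now, define on $V$
\[\varphi_k(\eta)=\frac{\ell_k(\eta)-\ell_k(\eta_*)-a^i(z_k)\cdot(\eta-\eta_*)}{\varepsilon_k}.\]
This function is concave, vanishes at $\eta_*$, and by (\ref{leaf}) has the gradient $u^i_k(\eta,\ell_k(\eta))$, whose norm is at most one. Hence, a subsequence converges uniformly to a concave function $\varphi$. The distributional gradient of $\varphi$ is the polynomial $u^i(\eta,\ell(\eta))$, and so $\varphi$ is differentiable. By Fact 2, $\nabla\varphi_k\to\nabla\varphi$ uniformly near $\eta_*$. Evaluating at the first coordinates of $\zeta_k$ gives the claim. $\blacksquare$

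\head{Step 4} For every $s\in(0,1)$, there are $\delta>0$ and $C>0$ such that
\begin{equation}\label{osc}
\int_{B(z_0,\delta)}\omega(z,r)\,dz\le Cr^s\qquad(0<r\le\delta).
\end{equation}

\head{Proof of Step 4} All norms on a finite-dimensional space are equivalent. Hence, there is $C_0$ such that every polynomial map of degree at most $N-1$ that is bounded by one on $B_1$ is $C_0$-Lipschitz on $B_1$. Choose $\kappa\in(0,1)$ with $C_0\kappa<\kappa^s$. We claim that there are $\delta,C>0$ such that
\begin{equation}\label{decay}
\omega(z,\kappa r)\le\kappa^s\omega(z,r)+C\left(r+r^{-d}\mu(B(z,r))\right)
\end{equation}
whenever $|z-z_0|\le\delta$ and $0<r\le\delta$.

Suppose not. Then, there are $z_k\to z_0$ and $\rho_k\downarrow0$ that violate (\ref{decay}) with constants $C_k\to\infty$. Because $\omega(z_k,\kappa\rho_k)\le\varepsilon_k$, these sequences satisfy (\ref{flat}). Passing to a subsequence, we find an index $i$ and points $\zeta_k\to\zeta_*$ such that $|\zeta_k|\le\kappa$ and $|u^i_k(\zeta_k)|>\kappa^s$. By Step 3, $|u^i(\zeta_*)|\ge\kappa^s$. Step 3 applied to the constant sequence $0$ gives $u^i(0)=0$. By Step 2, $\kappa^s\le C_0\kappa$, which is a contradiction.

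Let $J(r)$ be the left-hand side of (\ref{osc}). By Fubini's theorem,
\[\int_{B(z_0,\delta)}\mu(B(z,r))\,dz\le|B_1|\,r^{d+1}\mu(B(z_0,2\delta)).\]
Integrating (\ref{decay}), we thus obtain $J(\kappa r)\le\kappa^sJ(r)+C'r$. Because $\sum_l\kappa^{l(1-s)}<\infty$, iteration gives $J(\kappa^m\delta)\le C''\kappa^{ms}$ for all $m$. Finally, $J$ is nondecreasing, and (\ref{osc}) follows. $\blacksquare$

\gap
Now, fix $\alpha\in(0,1/2)$ and $\lambda\in(\alpha,1/2)$. Choose $s<1$ so close to one that
\begin{equation}\label{exp}
s/2>\lambda,\qquad s-1/2>\alpha,\qquad s(1+\lambda)-1>\alpha.
\end{equation}
Take $\delta$ from Step 4, and let $B'=B(z_0,\delta/2)$. For small $r$, let $\sigma=\sqrt r$. For $z=(y,t)\in B'$ and $\rho\in\{r,2r\}$, define $z^+=(y,t+\sigma)$ and
\begin{align*}
S(z)&=\omega(z,6Mr)+\omega(z^+,6Mr),\\
R_\rho(z)&=\oint_Q\int_{-2\sigma}^{2\sigma}\omega\big((y+\rho\xi,t+\tau),3r^{1+\lambda}\big)\,d\tau\,|d\xi|.
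\end{align*}

\head{Step 5} There is $C$ such that, if $r$ is sufficiently small, $z\in B'$ and $\omega(z,2\sigma)\le r^\lambda$, then
\begin{equation}\label{loop}
|\Theta_rA(z)|\le\frac C\sigma\left(S(z)+\frac{R_r(z)+R_{2r}(z)}r\right).
\end{equation}

\head{Proof of Step 5} By linearity, it suffices to prove (\ref{loop}) for one consumer $a=a^i$. Let $b=a(z)$. For $\tau\in[t,t+\sigma]$, let $h$ be the leaf of $a$ through $(y,\tau)$. Its slope is at most $M$ while its graph remains near $z_0$. Hence, for small $r$, the graph over $B(y,3r)$ lies in $B(z,2\sigma)$, where $|a-b|\le r^\lambda$. Because $|\rho\xi|<3r$ on $Q$,
\[|h(y+\rho\xi)-\tau-\rho\,b\cdot\xi|\le3r^{1+\lambda}\qquad(\xi\in Q).\]
Because $a(\cdot,h(\cdot))$ is a gradient, $\oint_Qa(y+\rho\xi,h(y+\rho\xi))\cdot d\xi=0$. Therefore,
\[\left|\oint_Qa(y+\rho\xi,\tau+\rho\,b\cdot\xi)\cdot d\xi\right|\le\oint_Q\omega\big((y+\rho\xi,\tau+\rho\,b\cdot\xi),3r^{1+\lambda}\big)\,|d\xi|.\]
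Integrating over $\tau$, and using $|\rho\,b\cdot\xi|\le3Mr\le\sigma$, we obtain
\begin{equation}\label{tilt}
\left|\oint_Q\int_t^{t+\sigma}a(y+\rho\xi,\tau+\rho\,b\cdot\xi)\,d\tau\cdot d\xi\right|\le R_\rho(z).
\end{equation}
The shift in income only matters at the two ends of the interval. Indeed, for $c=\rho\,b\cdot\xi$,
\begin{align*}
&\int_t^{t+\sigma}[a(y+\rho\xi,\tau+c)-a(y+\rho\xi,\tau)]\,d\tau\\
&\qquad=\int_0^c[a(y+\rho\xi,t+\sigma+\tau)-a(y+\rho\xi,t+\tau)]\,d\tau\\
&\qquad=c\,[a(z^+)-a(z)]+O(rS(z)).
\end{align*}
Combining this with (\ref{tilt}) and dividing by $\rho$, we have that
\[\int_t^{t+\sigma}\Gamma_\rho a(y,\tau)\,d\tau=-\oint_Q(b\cdot\xi)\,[a(z^+)-a(z)]\cdot d\xi+O\left(S(z)+\frac{R_\rho(z)}r\right).\]
The first term on the right-hand side does not depend on $\rho$. Subtracting the cases $\rho=2r$ and $\rho=r$ gives (\ref{loop}). $\blacksquare$

\head{Step 6} For almost every $z\in B'$, $|\Theta_rA(z)|\le r^\alpha$ for all sufficiently small dyadic $r$.

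\head{Proof of Step 6} By (\ref{osc}) and Markov's inequality, the set of $z\in B'$ with $\omega(z,2\sigma)>r^\lambda$ has measure $O(r^{s/2-\lambda})$. By (\ref{osc}) and Fubini's theorem,
\[\int_{B'}S\,dz=O(r^s),\qquad\int_{B'}R_\rho\,dz=O(\sigma r^{s(1+\lambda)}).\]
Hence, the integral over $B'$ of the right-hand side of (\ref{loop}) is $O(r^{s-1/2}+r^{s(1+\lambda)-1})$. By (\ref{exp}), Step 5 and Markov's inequality, the set $\{z\in B'\mid|\Theta_rA(z)|>r^\alpha\}$ has measure $O(r^c)$ for some $c>0$. These measures are summable over dyadic $r$, and the Borel--Cantelli lemma gives the claim. $\blacksquare$

\gap
Applying this result to a sequence of exponents $\alpha\uparrow1/2$ proves Theorem 1. $\blacksquare$

\subsection{Proof of Corollary 1}
Fix $0<\beta'<\alpha<1/2$. Let $\mathcal B$ be the countable family of balls with rational center and radius whose closures lie in $Z$. For $B\in\mathcal B$ and a candidate $A$ on $Z$, define
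\[I_{B,r}(A)=\frac1{|B|}\int_B\min\{1,r^{-\alpha}|\Theta_rA|\}\,dz.\]
This functional is continuous under locally uniform convergence, and $I_{B,r}(A-A')\le I_{B,r}(A)+I_{B,r}(A')$. If a locally Lipschitz $A$ is a finite market demand on some open set, then Theorem 1 and dominated convergence give a ball $B\in\mathcal B$ such that $I_{B,r}(A)\to0$ along dyadic $r$.

On the other hand, for every $B\in\mathcal B$ and $\varepsilon\ne0$,
\begin{equation}\label{one}
I_{B,r_k}(\varepsilon P^{\beta'})\to1.
\end{equation}
To see this, note that the part of $B$ on which $|\cos(\pi y_1/r_k)|<c$ has measure $O(c)$, uniformly in $k$. On the rest of $B$, (\ref{ex}) shows that the integrand equals one for large $k$.

For the first claim, take $\beta'=\beta$. Because $A^0$ is smooth, $\Theta_rA^0=O(r)$ on $B$, and so $I_{B,r}(A^0)\to0$. By (\ref{one}), $I_{B,r_k}(A^0+\varepsilon P^\beta)\to1$ for every $B\in\mathcal B$, which proves the claim.

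For the second claim, take $\beta'>\beta$. Let $K_{B,m}$ be the set of $w\in C^{1,\beta}_b$ whose candidate satisfies $I_{B,r}\le1/3$ for all dyadic $r\le2^{-m}$. These countably many sets are closed and cover the set in question. If $K_{B,m}$ had an interior point, then it would contain the share functions of both $A$ and $A+\varepsilon P^{\beta'}$ for some $A$ and $\varepsilon\ne0$. Then, $I_{B,r_k}(\varepsilon P^{\beta'})\le2/3$ for large $k$, which contradicts (\ref{one}). $\blacksquare$

\subsection{Proof of Theorem 2}
For $0<\varepsilon\le1/2$, let $\mathcal P_\varepsilon$ be the set of $C^\infty$ functions $\psi(x,u)$ on $\R^d\times\R$ such that $|\partial_u\psi|$, $|\nabla_x\psi|$ and the operator norm of $D^2_x\psi$ are at most $\varepsilon$ everywhere. For such a $\psi$, the equation $u+\psi(x,u)=\sigma$ has a unique solution $u(x,\sigma)$, which is smooth. Define
\[W_\psi(x,\sigma)=\nabla_x\psi(x,u(x,\sigma)).\]
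For $r>0$, define $T_rf(x,\sigma)=rf(x/r,\sigma/r^2)$. If $\psi\in\mathcal P_\varepsilon$ and $r\le1$, then $\psi_r(x,u)=r^2\psi(x/r,u/r^2)$ belongs to $\mathcal P_\varepsilon$, and
\begin{equation}\label{scale}
T_rW_\psi=W_{\psi_r}.
\end{equation}

\head{Step 1} For each $\gamma\in\Delta$, there is $\varepsilon>0$ such that, for every $\psi\in\mathcal P_\varepsilon$,
\[w(x,\tau)=\gamma+W_\psi(x,\tau-\gamma\cdot x)\]
is the share function of a smooth consumer.

\head{Proof of Step 1} For small $\varepsilon$, $w$ takes values in $\Delta$. Let $a$ be the corresponding positive candidate. Define
\[H(x,u)=u+\gamma\cdot x+\psi(x,u),\qquad h_u(y)=\exp H(\log y,u),\]
where the logarithm is taken coordinatewise. Then, $\nabla_xH=w(x,H)$, and so $\nabla h_u(y)=a(y,h_u(y))$. The graphs of the functions $h_u$ cover $Z$. Moreover,
\[\left(\frac{y_ky_l\,\partial_k\partial_lh_u}{h_u}\right)_{k,l}=D_x^2\psi+ww^T-\operatorname{diag}(w).\]
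By the Cauchy--Schwarz inequality and $\sum_k\gamma_k<1$, the matrix $\gamma\gamma^T-\operatorname{diag}(\gamma)$ is negative definite. Hence, for small $\varepsilon$, every $h_u$ is concave.

Write $p=(\tilde p,p_n)$, and define $f(p,m)=\hat a(\tilde p/p_n,m/p_n)$ and $E_u(p)=p_nh_u(\tilde p/p_n)$. Then, $E_u$ is concave and $\nabla E_u(p)=f(p,E_u(p))$. Every $(p,m)$ lies on the graph of some $E_u$. The solution through a given point is unique, because along each line segment it solves an ordinary differential equation with a smooth right-hand side. By Fact 1, $a$ is a consumer. $\blacksquare$

\head{Step 2} There is $C_1$ such that every $f\in C^{1,\beta}_b$ can be written as a uniformly convergent series $f=\sum_{j\ge0}T_{2^{-j}}f_j$, where $f_j\in C^\infty$ and $\sum_j\|f_j\|_{C^5}\le C_1\|f\|_{1,\beta}$.

\head{Proof of Step 2} Let $\Phi\in C_c^\infty(\R^{d+1})$ be even with integral one. Let $\Phi_r(x,\sigma)=r^{-d-2}\Phi(x/r,\sigma/r^2)$ and $K=\Phi-\Phi_2$. Define $f_0=\Phi*f$, and $f_j=K*(T_{2^{-j}}^{-1}f)$ for $j\ge1$. Then,
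\[\sum_{j=0}^mT_{2^{-j}}f_j=\Phi_{2^{-m}}*f\to f\quad\mbox{uniformly}.\]
For $r\le1$, the function $T_r^{-1}f=r^{-1}f(rx,r^2\sigma)$ satisfies $[D(T_r^{-1}f)]_\beta\le Cr^\beta[Df]_\beta$. The kernel $K$ is even and has integral zero, and so convolution with $K$ or with any derivative of $K$ annihilates affine functions. Subtracting first-order Taylor polynomials, we obtain $\|f_j\|_{C^5}\le C2^{-j\beta}\|f\|_{1,\beta}$. $\blacksquare$

\head{Step 3} For each $\varepsilon\in(0,1/2]$, there is $C_2$ with the following property. If $f:\R^{d+1}\to\R^d$ is $C^\infty$ and $\|f\|_{C^5}\le1$, then
\[f=C_2\overline W+f^*,\qquad\|f^*\|_{1,\beta}\le\frac1{2C_1},\]
where $\overline W$ is the mean of $8d$ functions $W_\psi$ with $\psi\in\mathcal P_\varepsilon$.

\head{Proof of Step 3} Let $\Lambda\ge1$. For each $l\in\{1,\dots,d\}$, each sign, and each $c\in\{0,\pi/2,\pi,3\pi/2\}$, define
\[\Psi(x,u)=R(x,u)\cos(x_l\pm\Lambda u+c),\qquad R=\sqrt{2\pm f\cdot e_l}.\]
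The $C^5$ norms of these $8d$ functions are bounded in terms of $\Lambda$ and $d$. Hence, $\eta\Psi\in\mathcal P_\varepsilon$ for small $\eta>0$.

Consider the solution $u$ to $u+\eta\Psi(x,u)=\sigma$ as a function of $(\eta,x,\sigma)$. For small $\eta$, its derivatives of orders one to four are bounded. At $\eta=0$, we have that $u=\sigma$ and $\partial_\eta u=-\Psi(x,\sigma)$. Taylor's formula in $\eta$ therefore gives
\[W_{\eta\Psi}=\eta\nabla_x\Psi-\eta^2\,\Psi\,\partial_u\nabla_x\Psi+O_\Lambda(\eta^3)\quad\mbox{in the $C^2$ norm},\]
where the right-hand side is evaluated at $(x,\sigma)$. When we average over the four values of $c$, the linear term cancels, and the coefficient of $\eta^2$ becomes
\[\tfrac12\left(\pm\Lambda R^2e_l-R\,\partial_u\nabla_xR\right).\]
The $C^2$ norm of $R\,\partial_u\nabla_xR$ is bounded independently of $\Lambda$. The mean of $\pm R^2$ over the two signs is $f\cdot e_l$. Averaging also over $l$, we obtain
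\[\frac{2d}{\Lambda\eta^2}\,\overline W=f+O(\Lambda^{-1})+O_\Lambda(\eta)\quad\mbox{in the $C^2$ norm},\]
uniformly in $f$. The $C^2$ norm controls $\|\cdot\|_{1,\beta}$. It remains to choose $\Lambda$ large, then $\eta$ small, and to set $C_2=2d/(\Lambda\eta^2)$. $\blacksquare$

\head{Step 4} The first claim of Theorem 2 holds.

\head{Proof of Step 4} Take $\varepsilon$ from Step 1. We call $T_rf$ an {\bf atom} if $r\le1$ and $\|f\|_{1,\beta}\le1$. Every atom is bounded by one. Apply Step 2 to $f$, and then apply Step 3 to $f_j/\|f_j\|_{C^5}$ for each nonzero $f_j$. By (\ref{scale}) and $T_rT_{r'}=T_{rr'}$, every atom can be written as
\[\sum_mc_mW_{\psi_m}+\sum_mc_m'\,g_m,\]
where $\psi_m\in\mathcal P_\varepsilon$, the $g_m$ are atoms, the coefficients are nonnegative, $\sum_mc_m\le C_1C_2$, and $\sum_mc_m'\le1/2$.

We repeat this decomposition on the new atoms. After $k$ rounds, the remainder is bounded by $2^{-k}$. Hence, every atom equals a uniformly convergent series $\sum_mc_mW_{\psi_m}$ with $c_m\ge0$ and $\sum_mc_m\le2C_1C_2$. Consequently, every $f$ with $\|f\|_{1,\beta}\le1/(2C_1C_2)$ is a countable convex combination of the functions $W_\psi$, $\psi\in\mathcal P_\varepsilon$. Here, any unused weight is assigned to $W_0=0$.

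If $\delta$ is small, then this applies to $f(x,\sigma)=w(x,\sigma+\gamma\cdot x)-\gamma$. By Step 1, $w$ is a countable convex combination of share functions of smooth consumers. $\blacksquare$

\head{Step 5} The second claim of Theorem 2 holds.

\head{Proof of Step 5} A change in the units of the goods translates $(x,\tau)$ and preserves the class of smooth consumers. Thus, we can assume that $z_0$ corresponds to $(x,\tau)=0$. Let $w$ be the share function of the candidate, and let $\gamma=w(0)\in\Delta$. Choose affinely independent $\gamma^1,\dots,\gamma^n\in\Delta$ whose mean is $\gamma$. The linear forms $\tau-\gamma^j\cdot x$ are then a basis of the dual of $\R^n$. Hence, there are $q^1,\dots,q^n\in\R^d$ such that
\[\frac1n\sum_{j=1}^n(\tau-\gamma^j\cdot x)\,q^j=2Dw(0)(x,\tau)\quad\mbox{for all }(x,\tau).\]

Let $\chi\in C_c^\infty(\R^n)$ be equal to one near $0$, and define
\[\psi^j(x,u)=u\,(q^j\cdot x)\,\chi(x/\rho,u/\rho^2).\]
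The functions $\partial_u\psi^j$, $\nabla_x\psi^j$ and $D_x^2\psi^j$ are $O(\rho)$ uniformly. For a sufficiently small fixed $\rho$, Step 1 applied to $\gamma^j$ and $\psi^j$ gives a smooth consumer with share function $w^j$. Near the origin,
\[w^j(x,\tau)=\gamma^j+\frac{\tau-\gamma^j\cdot x}{1+q^j\cdot x}\,q^j.\]
Therefore, the mean $\bar w$ of $w^1,\dots,w^n$ satisfies $\bar w(0)=\gamma$ and $D\bar w(0)=2Dw(0)$.

The function $f=2w-\bar w-\gamma$ is of class $C^{1,\beta}$ near $0$, and $f(0)=0$, $Df(0)=0$. For small $r$, let $f_r=\chi(\cdot/r)f$, extended by zero. Then, $\|f_r\|_{C^1}=O(r^\beta)$ and $[Df_r]_\beta=O(1)$, and so $\|f_r\|_{1,\beta/2}=O(r^{\beta/2})$. By Step 4 with the exponent $\beta/2$, $\gamma+f_r$ is a countable convex combination of share functions of smooth consumers if $r$ is small. Near the origin,
\[w=\tfrac12\bar w+\tfrac12(\gamma+f_r).\]
This proves Step 5 and Theorem 2. $\blacksquare$

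\section*{References}
\begin{description}
\item{[1]} Andreu, J.: Rationalization of market demand on finite domains. J. Econ. Theory 28, 201--204 (1982)

\item{[2]} Chiappori, P.-A., Ekeland, I.: Aggregation and market demand: an exterior differential calculus viewpoint. Econometrica 67, 1435--1457 (1999)

\item{[3]} Debreu, G.: Excess demand functions. J. Math. Econ. 1, 15--21 (1974)

\item{[4]} Diewert, W. E.: Generalized Slutsky conditions for aggregate consumer demand functions. J. Econ. Theory 15, 353--362 (1977)

\item{[5]} Ekeland, I., Djitt\'e, N.: An inverse problem in the economic theory of demand. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 23, 269--281 (2006)

\item{[6]} Giaquinta, M.: Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems. Princeton University Press, Princeton (1983)

\item{[7]} Hildenbrand, W.: On the ``law of demand''. Econometrica 51, 997--1020 (1983)

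\item{[8]} Hosoya, Y.: Non-smooth integrability theory. arXiv:2203.04770 (2022)

\item{[9]} Kono, H.: Untestability of average Slutsky symmetry. arXiv:2501.18923 (2025)

\item{[10]} Lions, P.-L., Perthame, B., Tadmor, E.: A kinetic formulation of multidimensional scalar conservation laws and related equations. J. Amer. Math. Soc. 7, 169--191 (1994)

\item{[11]} Maes, S., Malhotra, R.: Beyond the mean: testing consumer rationality through higher moments of demand. arXiv:2407.01538 (2024)

\item{[12]} Mantel, R.: Implications of microeconomic theory for community excess demand functions. In: Intriligator, M. D. (Ed.) Frontiers of Quantitative Economics, Vol. IIIA. North-Holland, Amsterdam (1977)

\item{[13]} Nash, J.: $C^1$ isometric imbeddings. Ann. Math. 60, 383--396 (1954)

\item{[14]} Rockafellar, R. T.: Convex Analysis. Princeton University Press, Princeton (1970)

\item{[15]} Sandomirskiy, F., Ushchev, P.: The geometry of consumer preference aggregation. arXiv:2405.06108 (2024)

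\item{[16]} Shafer, W., Sonnenschein, H.: Market demand and excess demand functions. In: Arrow, K. J., Intriligator, M. D. (Eds.) Handbook of Mathematical Economics, Vol. 2, pp. 671--693. North-Holland, Amsterdam (1982)

\item{[17]} Sonnenschein, H.: The utility hypothesis and market demand theory. Western Econ. J. 11, 404--410 (1973)
\end{description}

\end{document}
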